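\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\newcommand{\BrPic}{\operatorname{BrPic}}
\newcommand{\BrAut}{\operatorname{Aut}^{\mathrm{br}}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\bop}{\mathrm{bop}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Brauer-Picard groups of the $ADE$ fusion categories]{A short computation of the Brauer-Picard groups of the $ADE$ fusion categories}
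\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edie-Michell determined the Brauer-Picard groups of the $ADE$ fusion categories, of their adjoint subcategories, and of all Galois conjugates. We give a shorter proof, which counts braided auto-equivalences of the Drinfeld centres by following a generating object of small dimension. Its stabiliser is found from a list of generating morphisms, without knowing the relations between them. Its orbit is found from dimensions and twists. We need neither presentations of the centres nor the automorphism groups of their fusion rings.
\end{abstract}

\maketitle

\section{Introduction}

A subfactor of index less than $4$ has one of the Dynkin diagrams $A_N$, $D_{2N}$, $E_6$, $E_8$ as its principal graph, where $N\geq 2$. The vertices of the graph are the simple objects of a $\Zt$-graded fusion category $C$, called an $ADE$ fusion category, and the even vertices span the adjoint subcategory $\ad(C)$. Graded extensions of a fusion category are governed by its Brauer-Picard group, the group of invertible bimodule categories \cite{ENO}. For this reason the classification of fusion categories generated by a small normal object \cite{EM-normal} starts from the following theorem of Edie-Michell.

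\begin{theorem}[{\cite[Theorem 1.2]{EM}}]\label{thm:main}
For an $ADE$ fusion category $C$, or any Galois conjugate of one, the groups $\BrPic(C)$ and $\BrPic(\ad(C))$ are as follows. Here $D_{2\cdot4}$ is the dihedral group of order $8$.
\begin{center}\upshape
\begin{tabular}{llcc}
\toprule
$C$ & & $\BrPic(C)$ & $\BrPic(\ad(C))$\\
\midrule
$A_N$ & $N$ even, a modular braiding exists & $\{e\}$ & $\{e\}$\\
 & $N$ even, no modular braiding exists & $\Zt$ & $\{e\}$\\
 & $N\equiv1\pmod 4$ & $\Zt$ & $\Zt$\\
 & $N=3$ & $\{e\}$ & $\Zt$\\
 & $N=7$ & $(\Zt)^2$ & $D_{2\cdot4}$\\
 & $N\equiv3\pmod 4$, $N>7$ & $(\Zt)^2$ & $(\Zt)^2$\\
\midrule
$D_{2N}$ & $N=5$ & $S_3$ & $S_3\times S_3$\\
 & $N\neq5$ & $\Zt$ & $(\Zt)^2$\\
\midrule
$E_6$ & & $\Zt$ & $\Zt$\\
$E_8$ & & $\{e\}$ & $\Zt$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

This paper gives a shorter proof. Like the original, it begins with the isomorphism
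\begin{equation}\label{eq:ENO}
\BrPic(C)\cong\BrAut(Z(C))
\end{equation}
of \cite[Theorem 1.1]{ENO}, valid for every fusion category. The original proof then presents each centre, or each of its factors, as a planar algebra. For $\ad(A_{2n+1})$ and $\ad(E_6)$ this takes thirteen relations and an evaluation algorithm. The presentations serve to exclude non-trivial auto-equivalences that fix every object. The group is then bounded using the automorphisms of the fusion ring, and in the hardest case the bound is attained by constructing bimodule categories.

Two observations let us skip these steps. First, relations are needed to construct a functor, but generators suffice to compare two functors. The two difficult families of centres are de-equivariantisations of categories generated by cups, caps and crossings, and on these morphisms a braided functor has no freedom. Second, there is no need to know how an auto-equivalence permutes all the simple objects. In these centres one generating object has a stabiliser of order two and an orbit of size at most four, and this determines the group. The same method handles the factors of the other centres.

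Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:centres} lists the centres. Section~\ref{sec:autos} finds the stabilisers and constructs the auto-equivalences that move a generating object. Section~\ref{sec:BrPic} computes the Brauer-Picard groups.

Besides standard facts recalled in Section~\ref{sec:prelim}, we quote \eqref{eq:ENO}, two general formulas for centres (Theorem~\ref{thm:centres}), and the triality of $\ad(D_{10})$ (Theorem~\ref{thm:triality}). All of these are also inputs to \cite{EM}. We use no result of \cite{EM} itself. We also do without several of its other inputs: the functorial correspondence between planar algebras and pivotal categories, the Fr\"ohlich-Kerler classification, the classification of trivalent categories, and the description of the duals of the module categories of type $D_{2n+1}$.

Several ideas come from earlier work. Dimensions and twists are used to restrict auto-equivalences of these centres in \cite{EM}, and before that by Husain \cite{Husain} for the modular categories of type $A$. The two sign arguments in Lemma~\ref{lem:rigid} and Corollary~\ref{cor:stab} appear in \cite{EM} as computations of planar algebra automorphisms. That a product of two Temperley-Lieb planar algebras is generated by one $2$-box is shown by Liu \cite{Liu}. The groups in Lemma~\ref{lem:factors} were computed in \cite{EM}, and the computation was extended to higher rank in \cite{EM-ABCG,EM-II}. The last of these papers also treats separately the auto-equivalences that fix a distinguished object and those that move it. We know of no other proof of the whole of Theorem~\ref{thm:main}.

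\section{Preliminaries}\label{sec:prelim}

\subsection{Braided fusion categories}
We work over $\mathbb{C}$ and refer to \cite{EGNO} for background. Tensor functors are taken up to monoidal natural isomorphism, and their structure maps are suppressed. To \emph{fix} an object means to fix its isomorphism class. The braided categories whose auto-equivalences we study are pseudo-unitary. We give each its unique spherical structure with positive dimensions, so that braided equivalences preserve dimensions and twists. We write $\cB^{\bop}$ for $\cB$ with the reversed braiding, which inverts the twists. If $\cB$ is pointed, then $\BrAut(\cB)$ is the group of twist-preserving automorphisms of its group of simple objects \cite[\S8.4]{EGNO}.

\begin{lemma}\label{lem:product}
Let $\cB_1$ and $\cB_2$ be modular. A braided functor out of $\cB_1\boxtimes\cB_2$ is determined by its restrictions to the two factors. If every braided auto-equivalence of $\cB_1\boxtimes\cB_2$ maps $\cB_1$ into itself, then
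\[\BrAut(\cB_1\boxtimes\cB_2)=\BrAut(\cB_1)\times\BrAut(\cB_2).\]
\end{lemma}
\begin{proof}
A tensor functor $F$ comes with isomorphisms $F(U\boxtimes\one)\otimes F(\one\boxtimes V)\to F(U\boxtimes V)$. The braiding makes the left side a tensor functor of $U\boxtimes V$, and the isomorphisms are monoidal when $F$ is braided. The second claim follows because an auto-equivalence preserving $\cB_1$ also preserves its centraliser $\cB_2$.
\end{proof}

We recall de-equivariantisation by $\Zt$ \cite[\S4]{DGNO}. Let $z\in\cB$ be an invertible object of order two and twist $1$ which centralises $\cB$. The modules over the algebra $\one\oplus z$ form a braided fusion category $\overline{\cB}$. The free module functor $\Phi:\cB\to\overline{\cB}$ is braided and preserves dimensions and twists, and every object is a summand of some $\Phi U$. There is an isomorphism $s:\Phi z\to\one$ such that $s\otimes s$ comes from $\cB$, and every morphism $\Phi U\to\Phi V$ is uniquely of the form
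\begin{equation}\label{eq:deeq}
\Phi(f)+(\id\otimes s)\circ\Phi(f'),\qquad f:U\to V,\quad f':U\to V\otimes z.
\end{equation}
Replacing $s$ by $-s$ defines a braided auto-equivalence $\sigma$ of $\overline{\cB}$.

Let $U$ be simple. If $U\otimes z\not\cong U$, then $\Phi U\cong\Phi(U\otimes z)$ is simple. Otherwise $\Phi U$ is a sum of two non-isomorphic simple objects, which $\sigma$ exchanges. There are no other identifications. In each of our examples exactly one $U$ splits, and we call the summands $P$ and $Q$. Finally, a braided auto-equivalence of $\cB$ which fixes $z$ preserves the algebra $\one\oplus z$ up to isomorphism, and so descends to $\overline{\cB}$.

\subsection{The $ADE$ fusion categories}\label{sec:ADE}
For $k\geq1$ let $\cT_k$ be the unitary modular category of $\mathfrak{sl}_2$ at level $k$, and put $h=k+2$. Its simple objects $X_0=\one,X_1,\dots,X_k$ are self-dual and obey the truncated Clebsch-Gordan rule. Their dimensions and twists are
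\[ d_a=\frac{\sin((a+1)\pi/h)}{\sin(\pi/h)},\qquad \theta_a=\exp\Big(2\pi i\,\frac{a(a+2)}{4h}\Big).\]
Thus $d_a=d_{k-a}$, and $d_a$ is strictly increasing for $a\leq k/2$. The object $g=X_k$ is invertible, $g\otimes X_a\cong X_{k-a}$, and the double braiding of $g$ with $X_a$ is $(-1)^a$. We record
\begin{equation}\label{eq:twists}
\theta_k=i^k,\qquad \theta_{k-1}=-i^k\theta_1,\qquad \theta_1^4=e^{6\pi i/h},\qquad\theta_2=e^{4\pi i/h}.
\end{equation}
As a tensor category, $\cT_k$ is the idempotent completion of the Temperley-Lieb category with loop value $-d_1$, modulo negligible morphisms. The strand is $X_1$. Changing the sign of the loop value does not change the even part $\ad(\cT_k)$.

For odd $k$ put $\cM_k=\ad(\cT_k)$. For $4\mid k$ put $\cM_k=\overline{\ad(\cT_k)}$, taking $z=g$. In both cases $\cM_k$ is modular. In the second case its simple objects are the $\Phi X_a$ with $a<k/2$ even, together with $P$ and $Q$, which have dimension $1/(2\sin(\pi/h))$. The category $\cM_4$ is pointed with group $\mathbb{Z}/3\mathbb{Z}$, and no other $\cM_k$ has a non-trivial invertible object.

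An automorphism of $\mathbb{C}$, applied to structure constants, transports invertible bimodules, adjoint subcategories and modular braidings. So it is enough to treat one category in each Galois orbit. The categories coming from subfactors have loop value $+d_1$, where $h$ is the Coxeter number.

When $h$ is even, $d_1$ and $-d_1$ are Galois conjugate, and we may use the standard realisation of $C$ as the category of modules over a connected \'etale algebra $R\in\cT_k$ \cite[\S\S5--7]{KO}. The following table lists $R$ and the modular category $\cL$ of local $R$-modules.
\begin{center}
\begin{tabular}{cccc}
\toprule
$C$ & $k$ & $R$ & $\cL$\\
\midrule
$A_{k+1}$ & even & $X_0$ & $\cT_k$\\
$D_{2N}$ & $4N-4$ & $X_0\oplus X_k$ & $\cM_k=\ad(D_{2N})$\\
$E_6$ & $10$ & $X_0\oplus X_6$ & $\cI$\\
$E_8$ & $28$ & $X_0\oplus X_{10}\oplus X_{18}\oplus X_{28}$ & $\cM_3$\\
\bottomrule
\end{tabular}
\end{center}
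The last two rows come from the conformal embeddings into $\mathfrak{sp}_4$ and $\mathfrak{g}_2$ at level one. The Ising category $\cI$ is the fusion category $\cT_2$ with another modular braiding. In it $g$ still has twist $-1$, and double braiding $-1$ with $X_1$.

When $h$ is odd, $C$ has type $A_{k+1}$ and we may take the loop value to be $\pm d_1$. Both categories are braided, and $g$ is odd. For any braiding the double braiding of $g$ with $X_1$ is a sign, so $g$ centralises the even part. Hence
\begin{equation}\label{eq:odd}
C\simeq\cM_k\boxtimes\Vect_{\Zt}^{\omega}
\end{equation}
as a fusion category, for some associator $\omega$, and every braiding on $C$ is a product of braidings on the factors. So $C$ admits a modular braiding exactly when $\Vect_{\Zt}^\omega$ does, that is, when $\omega$ is non-trivial.

\section{The Drinfeld centres}\label{sec:centres}

All the centres we need come from two general formulas.

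\begin{theorem}\label{thm:centres}\leavevmode
\begin{enumerate}
\item {\upshape\cite[Corollary 3.30]{DMNO}, see also \cite{BEK}.} Let $R$ be a connected \'etale algebra in a modular category $\cB$. Let $C$ be its category of modules and $\cL$ its category of local modules. Then $Z(C)\simeq\cB\boxtimes\cL^{\bop}$. For $R=\one$ the forgetful functor sends $U\boxtimes V$ to $U\otimes V$.
\item {\upshape\cite[Theorem 3.5 and Corollary 3.7]{GNN}.} Let $C=C_0\oplus C_1$ be a faithfully $\Zt$-graded fusion category. Let $z\in Z(C)$ be the unit object of $C$ with half-braiding $(-1)^j$ on $C_j$, and let $\cK$ be the centraliser of $z$. Then $Z(C_0)\simeq\overline{\cK}$, and $\Phi$ is given by restricting half-braidings to $C_0$.
\end{enumerate}
\end{theorem}

For the categories in the table of Section~\ref{sec:ADE}, the first formula gives $Z(C)\simeq\cT_k\boxtimes\cL^{\bop}$. In types $A$ and $E_6$ we write $Y_0,\dots,Y_l$ for the simple objects of $\cL^{\bop}$, so that $l=k$ and $l=2$ respectively.

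\begin{lemma}\label{lem:centres}\leavevmode
\begin{enumerate}
\item For $A_{k+1}$ with $k$ odd, and for $D_{2N}$, we have $Z(\ad(C))\simeq\cM_k\boxtimes\cM_k^{\bop}$.
\item We have $Z(\ad(E_8))\simeq\cM_{28}\boxtimes\cM_3^{\bop}$.
\item For $A_{k+1}$ with $k$ even, and for $E_6$, we have $Z(\ad(C))\simeq\overline{\cK}$, where $z=X_k\boxtimes Y_l$ and $\cK$ is spanned by the $X_a\boxtimes Y_b$ with $a\equiv b\pmod 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the category $\ad(C)=\cM_k$ is modular. For the rest we locate $z$ among the non-trivial invertible objects of $Z(C)$. For $E_8$ the only one is $g\boxtimes\one$. For $E_6$ only $X_{10}\boxtimes Y_2$ has twist $1$. For $A_{k+1}$ only $X_k\boxtimes Y_k$ has underlying object $\one$. The centralisers are read off from the double braidings with $g$.
\end{proof}

From now on $\cK$ denotes the category in Lemma~\ref{lem:centres}(3).

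\section{Generating morphisms and auto-equivalences}\label{sec:autos}

\subsection{Auto-equivalences that fix a generating object}
Let $W$ be a self-dual simple object of $\cB$, and fix a cup $\one\to W\otimes W$ and a cap $W\otimes W\to\one$ satisfying the zigzag identities. Suppose that every simple object occurs in a tensor power of $W$. We say that a set of morphisms \emph{generates} $(\cB,W)$ if every morphism between tensor powers of $W$ is built from them, and from identities, by composition, tensor product and linear combination.

\begin{lemma}\label{lem:gen}\leavevmode
\begin{enumerate}
\item[(a)] The cup and cap generate $(\cT_k,X_1)$.
\item[(b)] For $k\geq3$, the cup, the cap and any non-zero $t:X_2\otimes X_2\to X_2$ generate $(\ad(\cT_k),X_2)$.
\item[(c)] For $k\geq4$, the cup, the cap and the braiding generate $(\cK,X_1\boxtimes Y_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
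In each case the fusion rules show that every simple object occurs in a power of the given object $W$. Part (a) is the Temperley-Lieb description of $\cT_k$.

(b) Cut a Temperley-Lieb diagram between even powers of $X_1$ into layers, each with one cup or cap, and group the strands in adjacent pairs. The cup or cap either forms a pair or straddles two pairs. So each layer is a morphism $\one\rightleftarrows X_1^{\otimes2}$ or $X_1^{\otimes2}\rightleftarrows X_1^{\otimes2}\otimes X_1^{\otimes2}$, tensored with identities of $X_1^{\otimes2}$. Decomposing each pair as $\one\oplus W$, we see that the morphisms $W^{\otimes m}\to W^{\otimes n}$ with $m+n\leq3$ generate. By the fusion rules, each of these is a multiple of an identity, the cup, the cap, or $t$ with some legs bent.

(c) The object $W\otimes W$ is the sum of $\one$, $X_2\boxtimes\one$, $\one\boxtimes Y_2$ and $X_2\boxtimes Y_2$. The last three have twists $\theta_2,\theta_2^{-1},1$ in type $A$, and $\theta_2,-1,-\theta_2$ in type $E_6$. By \eqref{eq:twists} these are distinct, so the double braiding has distinct eigenvalues on these three summands. Together with the projection onto $\one$, it therefore generates the algebra $\End(W\otimes W)\cong\mathbb{C}^4$.

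In particular we obtain $e\boxtimes\id$ and $\id\boxtimes e$, where $e$ denotes the Jones projection in either factor. Since the Jones projections generate the Temperley-Lieb algebras, we obtain all of $\End(W^{\otimes n})=\End(X_1^{\otimes n})\otimes\End(Y_1^{\otimes n})$. Finally, a non-zero morphism $W^{\otimes m}\to W^{\otimes n}$ has $m\equiv n\pmod2$. As the loop value is non-zero, it is an endomorphism of the larger power composed with cups or caps.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(\cB,W)$ be one of the pairs in Lemma~\ref{lem:gen}. Let $G$ and $H$ be braided tensor functors from $\cB$ to a braided fusion category, such that $G(W)$ and $H(W)$ are simple and isomorphic. In case (b) assume also that $H(W)$ occurs only once in its tensor square. Then $G\cong H$.
\end{lemma}
\begin{proof}
We look for an isomorphism $u:G(W)\to H(W)$ such that
\begin{equation}\label{eq:nat}
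u^{\otimes n}\circ G(f)=H(f)\circ u^{\otimes m}
\end{equation}
for each generator $f:W^{\otimes m}\to W^{\otimes n}$. The $u^{\otimes n}$ then form a monoidal natural isomorphism on the powers of $W$, which extends to sums and summands.

Start with any $u$. For the braiding, \eqref{eq:nat} holds by naturality. For the cup it holds up to a non-zero scalar, because $H(W)$ is simple, and we remove the scalar by rescaling $u$. The cap is determined by the cup, so \eqref{eq:nat} holds for it too. This settles (a) and (c).

In case (b), the extra hypothesis gives \eqref{eq:nat} for $t$ up to a scalar $\lambda$. The same scalar appears for the morphism $t':W\to W\otimes W$ obtained by bending a leg of $t$. Since $t\circ t'$ is a non-zero multiple of $\id_W$, we have $\lambda^2=1$. Replacing $u$ by $\lambda u$ removes the scalar and does not affect the cup or cap.
\end{proof}

Case (a) made no use of the braiding, so it applies to $\cT_k^{\bop}$ and $\cI$ as well.

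\begin{cor}\label{cor:stab}
Let $(\cB,W)$ be one of the pairs in Lemma~\ref{lem:gen}. The stabiliser of $W$ in $\BrAut(\cB)$ is trivial. In case (b) with $4\mid k$ and $k\geq8$, and in case (c), the stabiliser of $\Phi W$ in $\BrAut(\overline{\cB})$ is $\langle\sigma\rangle\cong\Zt$.
\end{cor}
\begin{proof}
The first claim is Lemma~\ref{lem:rigid} with $H=\id$. For the second, $\Phi W$ is simple because $W\otimes z\not\cong W$. In case (b) it occurs once in its square, because $X_{k-2}$ does not occur in $X_2\otimes X_2$. So if $F$ fixes $\Phi W$, Lemma~\ref{lem:rigid} identifies $F\Phi$ with $\Phi$. Under this identification $F(s)$ is a multiple of $s$, and $F(s)=\pm s$ because $s\otimes s$ comes from $\cB$. By \eqref{eq:deeq}, $F$ agrees with $\id$ or with $\sigma$ on the free modules, and hence on $\overline{\cB}$. Finally $\sigma\not\cong\id$, since it exchanges $P$ and $Q$.
\end{proof}

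\subsection{Auto-equivalences that move a generating object}
We need three of these. The first is the simple current symmetry of conformal field theory, whose categorical form is given in \cite{EM-graded}.

\begin{lemma}\label{lem:tau}
For even $k$ there is a tensor auto-equivalence $\tau$ of $\cT_k$ which fixes $X_a$ for even $a$ and sends $X_a$ to $X_{k-a}$ for odd $a$. It is braided if $k\equiv2\pmod4$.
\end{lemma}
\begin{proof}
The braiding of $g$ with itself is $i^k=\pm1$, so the subcategory $\langle g\rangle$ has trivial associator. Hence $U\mapsto U\boxtimes g^{|U|}$, where $|U|$ is the parity, is a tensor functor $\cT_k\to\cT_k\boxtimes\langle g\rangle$. Let $\tau$ be its composite with the tensor product, which is a tensor functor by means of the braiding. It permutes the simple objects as stated, so it is an equivalence. The braiding of $\tau U$ with $\tau V$ agrees with the image of the braiding of $U$ with $V$ unless both are odd. In that case they differ by a crossing of $g$ with $g$ and a double braiding of $g$ with $U$, that is, by the scalar $-i^k$.
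\end{proof}

The second was obtained in \cite{EM} from the classification of trivalent categories. We get it from the Goodman-de la Harpe-Jones construction \cite{GHJ} at a short leg of $D_5$.

\begin{lemma}\label{lem:A7}
There is a tensor auto-equivalence of $\ad(\cT_6)$ sending $X_2$ to $X_4$.
\end{lemma}
\begin{proof}
Let $R=\one\oplus g$ be the group algebra of $\Zt$ in $\cT_6$, which is a non-commutative Q-system. As $X_3\otimes g\cong X_3$, the free right module on $X_3$ has a two-dimensional endomorphism algebra. So it has a summand $M$ with underlying object $X_3$. The object $M\otimes_RM^*$ is a summand of $X_3\otimes X_3=X_0\oplus X_2\oplus X_4\oplus X_6$ of dimension $d_3^2/2=2+\sqrt2=d_1^2$. It contains $X_a$ with multiplicity $\dim\Hom_R(X_a\otimes M,M)$. The module $X_1\otimes M$ is simple, because $g$ exchanges its summands $X_2$ and $X_4$. Hence
\[\Hom_R((X_0\oplus X_2)\otimes M,M)\cong\End_R(X_1\otimes M)\cong\mathbb{C}.\]
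So $X_0$ occurs and $X_2$ does not, and by dimension $M\otimes_RM^*\cong X_0\oplus X_4$.

Label strands alternately by $M$ and $M^*$. The standard duality maps of $M$ then represent the even Temperley-Lieb diagrams with loop value $d_1$, and negligible morphisms go to zero by positivity of the trace. This gives a tensor endofunctor of $\ad(\cT_6)$ sending $X_1\otimes X_1$ to $X_0\oplus X_4$, and so $X_2$ to $X_4$. The fusion rules force $X_4\mapsto X_2$ and $g\mapsto g$, so it is an equivalence.
\end{proof}

The third is due to Morrison, Peters and Snyder.

\begin{theorem}[{\cite[Theorem 4.3]{MPS}}]\label{thm:triality}
The category $\cM_{16}=\ad(D_{10})$ has a braided auto-equivalence which permutes $\Phi X_2$, $P$ and $Q$ cyclically.
\end{theorem}

We can now treat the factors of the centres.

\begin{lemma}\label{lem:factors}\leavevmode
\begin{enumerate}
\item For even $k$, the group $\BrAut(\cT_k)$ is $\Zt$ if $k\equiv2\pmod4$ and $k>2$, and is trivial otherwise. The group $\BrAut(\cI)$ is trivial.
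\item The group $\BrAut(\cM_k)$ is trivial for odd $k$, is $S_3$ for $k=16$, and is $\Zt$ for all other multiples of $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Corollary~\ref{cor:stab} gives the stabilisers, so we find the orbits.

(1) The only simple objects of dimension $d_1$ are $X_1$ and $X_{k-1}$. They coincide for $\cT_2$ and $\cI$, and have opposite twists if $4\mid k$. In the remaining cases $\tau$ is braided and exchanges them.

(2) The categories $\cM_1$ and $\cM_4$ are pointed, with groups of order $1$ and $3$, and the claim is clear. For odd $k\geq3$ the simple objects have distinct dimensions, so $X_2$ is fixed. For $4\mid k$ and $k\geq8$, the only other simple objects that could have dimension $d_2$ are $P$ and $Q$. They do exactly when $\sin(3\pi/h)=1/2$, that is, when $k=16$. So the group is $\langle\sigma\rangle$ if $k\neq16$. For $k=16$ the orbit is $\{\Phi X_2,P,Q\}$ by Theorem~\ref{thm:triality}. The group then has order $6$, and induces a $3$-cycle and a transposition on the orbit.
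\end{proof}

\section{The Brauer-Picard groups}\label{sec:BrPic}

We use \eqref{eq:ENO} without comment, and $F$ always denotes a braided auto-equivalence of the centre in question. Recall that a tensor auto-equivalence of a fusion category induces a braided auto-equivalence of its centre, compatibly with the forgetful functor. We begin with the centres that are products.

\begin{lemma}\label{lem:full}
Let $C$ be one of the categories in the table of Section~\ref{sec:ADE}. If $C=A_{k+1}$ with $4\mid k$, then $\BrPic(C)\cong\Zt$. In all other cases $\BrPic(C)\cong\BrAut(\cT_k)\times\BrAut(\cL)$.
\end{lemma}
\begin{proof}
Write $F(X_1\boxtimes\one)=U\boxtimes V$ in $\cT_k\boxtimes\cL^{\bop}$. A non-invertible simple object has dimension at least $\sqrt2$, and $d_1<2$. So one of $U,V$ is invertible and the other has dimension $d_1$.

Suppose $U$ is the invertible one. In types $D$ and $E$ this is impossible, as $\cL$ has no simple object of dimension $d_1$. (In type $D$, $\dim P=d_1$ would mean $\sin(2\pi/h)=1/2$, so $k=10$.) In type $A$ the twist of $U\boxtimes V$ would be $\pm\theta_1^{-1}$, which differs from $\theta_1$ because $\theta_1^4\neq1$. Hence $U\in\{X_1,X_{k-1}\}$, and $V$ is invertible and self-dual.

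In types $D$ and $E_8$ this forces $V=\one$. In type $E_6$, and in type $A$ with $k\equiv2\pmod4$, the object $U$ has twist $\theta_1$ and $Y_l$ has twist $-1$, so again $V=\one$. In all these cases $F$ preserves $\cT_k$, and Lemma~\ref{lem:product} applies.

There remains type $A$ with $4\mid k$. Now $V$ has twist $1$, so $U=X_1$. The same reasoning applies to the second factor, so
\[F(X_1\boxtimes\one)=X_1\boxtimes g^m,\qquad F(\one\boxtimes Y_1)=g^n\boxtimes Y_1,\qquad m,n\in\{0,1\}.\]
These objects must centralise each other, and their double braiding is $(-1)^{m+n}$. Thus $m=n$. By Lemmas~\ref{lem:rigid} and~\ref{lem:product} the two images determine $F$, so the group has order at most $2$. The element induced by $\tau$ is non-trivial, since it changes the underlying object of $X_1\boxtimes\one$ to $X_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:adproduct}
We have $\BrPic(\cM_k)\cong\BrAut(\cM_k)^2$ and $\BrPic(\ad(E_8))\cong\Zt$.
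\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:product}, \ref{lem:centres} and~\ref{lem:factors}, it is enough to show that one factor of the centre is preserved by every $F$. In $\cM_{28}\boxtimes\cM_3^{\bop}$ the generator of the second factor is the only non-trivial simple object of dimension less than $2$, so it is fixed.

Now consider $\cM_k\boxtimes\cM_k^{\bop}$. There is nothing to prove for $k=1$. For $k=4$ the only simple objects of twist $e^{2\pi i/3}$ are $P\boxtimes\one$ and $Q\boxtimes\one$. In the other cases let $W$ be the simple generator $X_2$ or $\Phi X_2$ of $\cM_k$. Write $F(W\boxtimes\one)=U\boxtimes V$, and suppose that $V\neq\one$.

If $U=\one$, then $V$ has dimension $d_2$. By the proof of Lemma~\ref{lem:factors} it lies in the orbit of $W$, so $U\boxtimes V$ has twist $\theta_2^{-1}$. If $U\neq\one$ and $k$ is odd, then $\dim(U\boxtimes V)\geq d_1^2>d_2$, which is absurd. If $U\neq\one$ and $4\mid k$, then $U$ and $V$ have dimensions strictly between $1$ and $d_2$. So both lie in $\{P,Q\}$, and $U\boxtimes V$ has twist $1$. But the twist must be $\theta_2$, and $\theta_2^2\neq1$ as $h\geq5$. Hence $V=\one$.
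\end{proof}

\begin{lemma}\label{lem:odd}
The group $\BrPic(\cM_k\boxtimes\Vect_{\Zt}^\omega)$, for odd $k\geq1$, is $\Zt$ if $\omega$ is trivial, and is trivial otherwise.
\end{lemma}
\begin{proof}
The centre is $Z(\cM_k)\boxtimes Z(\Vect_{\Zt}^\omega)$. The second factor is spanned by the invertible objects, so it is preserved. The first contributes nothing, by Lemmas~\ref{lem:adproduct} and~\ref{lem:factors}. The second is pointed with group $(\Zt)^2$. Its non-trivial objects have twists $1,1,-1$ if $\omega$ is trivial, and $1,i,-i$ otherwise.
\end{proof}

We finish with the centres $\overline{\cK}$.

\begin{lemma}\label{lem:adK}
We have $\BrPic(\ad(E_6))\cong\Zt$, and for even $k$
\[\BrPic(\ad(A_{k+1}))\cong\begin{cases}\Zt & \text{if } k=2\text{ or }4\mid k,\\ D_{2\cdot4} & \text{if } k=6,\\ (\Zt)^2 & \text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
The category $\ad(A_3)=\Vect_{\Zt}$ is covered by Lemma~\ref{lem:odd}, so let $k\geq4$. Write $[a,b]=\Phi(X_a\boxtimes Y_b)$. Then $[a,b]\cong[k-a,l-b]$, and these objects are simple except for $[k/2,l/2]=P\oplus Q$. By Corollary~\ref{cor:stab} the stabiliser of $[1,1]$ is $\langle\sigma\rangle$.

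An object in the orbit of $[1,1]$ tensor generates $\overline{\cK}$, so it is a summand of some $[a,b]$ with $a$ and $b$ odd. The odd simple objects of least dimension in the two factors are $X_1,X_{k-1}$ and $Y_1,Y_{l-1}$. Hence the orbit is contained in
\[\{\,[1,1],\ [k-1,1],\ P,\ Q\,\}.\]

\textbf{Case $E_6$.} Here $[9,1]\cong[1,1]$, and $P,Q$ have the wrong twist because $\theta_5/\theta_1=e^{4\pi i/3}$. So the group is $\langle\sigma\rangle$.

\textbf{Case $A_{k+1}$ with $4\mid k$.} Here $P$ and $Q$ are excluded because $k/2$ is even, and $[k-1,1]$ because $\theta_{k-1}=-\theta_1$. Again the group is $\langle\sigma\rangle$.

\textbf{Case $A_{k+1}$ with $k\equiv2\pmod4$.} The braided auto-equivalence $\tau\boxtimes\id$ preserves $\cK$ and fixes $z$. It descends to a braided auto-equivalence $\bar\tau$ of $\overline{\cK}$ which exchanges the distinct objects $[1,1]$ and $[k-1,1]$, and fixes $P\oplus Q$. The dimension $d_{k/2}^2/2$ of $P$ equals $d_1^2$ exactly when $\sin^2(2\pi/h)=1/2$, that is, when $k=6$.

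So for $k>6$ the orbit has two elements and the group has order $4$. As $\bar\tau^2$ fixes both $[1,1]$ and $P$, it is trivial. Thus $\sigma$ and $\bar\tau$ are distinct involutions, and the group is $(\Zt)^2$.

For $k=6$ the underlying objects of $[1,1]$ and $[5,1]$ are $X_0\oplus X_2$ and $X_4\oplus X_6$. The auto-equivalence induced by Lemma~\ref{lem:A7} sends $[1,1]$ to an object with underlying object $X_0\oplus X_4$, which must therefore be $P$ or $Q$. Since $\sigma$ exchanges these, the orbit has four elements and the group has order $8$. The action on the orbit is faithful, as $\sigma$ moves $P$. The group is thus a Sylow $2$-subgroup of $S_4$, which is dihedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Galois conjugation we may assume that $C$ is one of the categories of Section~\ref{sec:ADE}. Recall that $k=N-1$ for $A_N$ and $k=4N-4$ for $D_{2N}$. The column $\BrPic(C)$ follows from Lemmas~\ref{lem:full} and~\ref{lem:factors} when $k$ is even, and from \eqref{eq:odd} and Lemma~\ref{lem:odd} when $k$ is odd. The column $\BrPic(\ad(C))$ follows from Lemma~\ref{lem:adK} for $E_6$ and for $A_N$ with $N$ odd, and from Lemmas~\ref{lem:adproduct} and~\ref{lem:factors} in the other cases.
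\end{proof}

\end{document}
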